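# Nodes, Peaks and Collective Modes in the Electronic Raman Spectra of Multiband Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electronic Raman response of a clean two-dimensional singlet superconductor with $N$ bands is analyzed with all vertex corrections of the gauge-invariant random phase approximation. The pairing and particle-hole interactions have arbitrary finite rank, and particle-hole symmetry is not assumed. The response is written as a sum of single band terms and a mixing term, and its singularities are found analytically. The initial slope in every channel is fixed by the displacement of the gap nodes under a static perturbation. The cubic $B_{1g}$ law of a $d_{x^2-y^2}$ state is therefore not protected by tetragonal symmetry, and an on-site repulsion adds a linear term. The coefficient of each logarithmic peak is a least-squares residual which depends on the form factors of the interactions but not on their strengths. The $A_{1g}$ spectrum of a bilayer can then diverge without fine tuning. The number of collective modes below twice the smallest gap is at most the number of attractive channels minus one, and this bound is attained. With particle-hole symmetry, the weight of the mixing term is independent of the pairing interaction.

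## I. Introduction

Raman scattering is one of the standard ways of locating the nodes and maxima of a superconducting gap [1,2]. Three features of the spectra are used: the low frequency power law, the pair-breaking peak near $2\Delta_{max}$, and any sharp lines inside the gap. For a $d_{x^2-y^2}$ state the expected pattern is an $\omega^3$ onset and a logarithmic peak in $B_{1g}$, with linear onsets and no divergence in $B_{2g}$ and $A_{1g}$.

The $A_{1g}$ channel is special because the total charge cannot fluctuate at long wavelengths. Krantz and Cardona [3] suggested that a second Fermi sheet could restore its singular peak. Devereaux, Virosztek and Zawadowski [1] answered by writing the screened response as a sum of single band terms and a mixing term. They found the mixing term small for Y 1:2:3, argued that the $A_{1g}$ spectrum never diverges, and stated that final-state interactions preserve the power laws. Sauer and Blumberg [4] gave the $N$ band mixing term for isotropic gaps and noted that it diverges when two gaps are equal. Both calculations omit vertex corrections, as does recent work on the nickelates which recovers the $\omega$ and $\omega^3$ laws [5].

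Vertex corrections have been included for one band [2,6], for two bands [7], for many bands [8,9], and recently for a general Bogoliubov-de Gennes Hamiltonian with attractive interactions [10]. These theories give matrix formulas which are then evaluated model by model. Maiti, Chubukov and Hirschfeld [9] argued that the corrections remove the pair-breaking singularity in every geometry. Maiti *et al.* [8] found in isotropic $s$-wave models that it survives in those harmonics of the Raman vertex which are absent from the interaction. They also associated a collective mode with each subleading attractive channel.

The question addressed here is which of these statements hold for all interactions and band structures. The answer rests on a simple picture. A broken pair feels the Raman vertex together with the fields induced in the density, amplitude and phase of the condensate. Screening in the sense of Ref. [1] is one of these fields, a uniform potential. A peak survives only if no combination of the fields can cancel the vertex at the momenta which produce it. Conversely, an induced field can act at a node where the bare vertex vanishes.

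Section II turns this picture into four general results. Section III applies them to a single layer and a bilayer, and the proofs are collected in the Appendix.

## II. Model and calculations

We consider $N$ bands at $T=0$ and zero momentum transfer, described by

$$H=\sum_a \xi_a n_a+\sum_{a,a'}V_{aa'}\,b_a^\dagger b_{a'}+\frac12\sum_{a,a'}F_{aa'}\,\delta n_a\,\delta n_{a'} .\tag{1}$$

Here $a=(n,\mathbf k)$, $b_a=c_{n,-\mathbf k\downarrow}c_{n,\mathbf k\uparrow}$, and $n_a$ counts the electrons in these two states. The energies $\xi$ are measured from the chemical potential $\mu$ and include Hartree-Fock shifts. Light couples to $\sum_a\gamma_an_a$. We write $\langle f\rangle=\sum_n\int d^2k\,f_n(\mathbf k)/(2\pi)^2$, and kernels act with this measure.

The pairing and particle-hole interactions are

$$V=\sum_{ij}\hat V_{ij}|\phi_i\rangle\langle\phi_j|,\qquad F=\sum_{ij}\hat F_{ij}|\psi_i\rangle\langle\psi_j| .\tag{2}$$

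The matrices $\hat V,\hat F$ are real, symmetric and invertible, of any finite size and any signature. Each set of form factors is linearly independent. The functions $\xi,\gamma,\phi_i,\psi_i$ are real, smooth and even in $\mathbf k$. The gap is real and obeys

$$\Delta=-V\frac{\Delta}{2E},\qquad E=\sqrt{\xi^2+\Delta^2}.\tag{3}$$

Any zeros of $E$ are assumed conical, meaning that $J=|\nabla\xi\times\nabla\Delta|\neq0$ there.

Interband operators are not included in Eq. (1). For a mirror-symmetric bilayer with in-plane polarizations nothing is lost, since these operators are odd under the mirror and decouple.

The random phase approximation is the linearized motion of Anderson's pseudospins [11], $\dot{\mathbf m}=2\mathbf H\times\mathbf m$. In equilibrium $\mathbf H=(-\Delta,0,\xi)$ and $\mathbf m=-\mathbf H/E$. A perturbation $\gamma e^{-i\omega t}$ gives

$$\delta\dot{\mathbf m}=2\mathbf H\times\Big(\delta\mathbf m+\frac{\delta\mathbf H}{E}\Big),\qquad \delta\mathbf H=\big(\tfrac12V\delta m_1,\ \tfrac12V\delta m_2,\ \gamma+F\delta m_3\big).\tag{4}$$

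Substituting $\delta\mathbf m=(\xi x,\,iy,\,\Delta x)$, we obtain

$$\omega Ex=By,\qquad \omega Ey=Ax+2\Delta\gamma,\qquad \chi=-\langle\Delta\gamma x\rangle,\tag{5}$$

where $\chi$ is the Raman susceptibility and

$$B=2E+V,\qquad A=2E^3+\xi V\xi+2\Delta F\Delta=\xi B\xi+2\Delta(E+F)\Delta .\tag{6}$$

By Eq. (3), $B$ annihilates the global phase rotation $y_0=\Delta/E$. The first of Eqs. (5) then gives charge conservation, $\langle\Delta x\rangle=0$. A constant in $F$, such as the long-range Coulomb term, therefore has no effect [7,9], and constants may be dropped from the $\psi_i$.

We assume throughout that the state is **stable**. This means that $B\ge0$ with $y_0$ as its only null vector, and that $\langle xAx\rangle>0$ for nonzero $x$ with $\langle\Delta x\rangle=0$.

Equations (5) reduce to a finite system. Define three groups of functions and coefficients, for density, amplitude and phase:

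$$h=(\Delta\psi,\ \xi\phi,\ \phi),\qquad c=(c_1,c_2,c_3)=\big(\hat F\langle\psi\Delta x\rangle,\ \tfrac12\hat V\langle\phi\xi x\rangle,\ \tfrac\omega4\hat V\langle\phi y\rangle\big).\tag{7}$$

The first of Eqs. (5) reads $y=\omega x/2-Vy/2E$. Inserting it in the second gives

$$x=-L\Gamma,\qquad \Gamma=\Delta\gamma+h\cdot c,\qquad L=\frac{4}{E\,[4E^2-(\omega+i0)^2]} .\tag{8}$$

Here $\Gamma$ is the dressed vertex and $\lambda=\Delta^2L$ is the Tsuneto function.

Projecting the expression for $y$ on $\phi$ gives $8Kc_3/\omega^2=\langle\phi x\rangle$, where $K=\hat V^{-1}+\langle\phi\phi^T/2E\rangle$. Together with Eqs. (7) and (8), this yields

$$\big[M+\langle Lhh^T\rangle\big]c=-\langle Lh\,\Delta\gamma\rangle,\qquad M={\rm diag}\big(\hat F^{-1},\,2\hat V^{-1},\,8K/\omega^2\big).\tag{9}$$

It follows that $\chi=\langle L|\Gamma|^2\rangle+c^\dagger Mc$. For real $\omega>0$ the matrix $M$ is real and symmetric, so away from poles

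$$\chi''(\omega)=\pi\big\langle E^{-2}|\Gamma|^2\,\delta(\omega-2E)\big\rangle .\tag{10}$$

The null vectors of $K$ correspond to those of $B$. There is thus only one, the coefficient vector of $\Delta$. We split it off by writing $\phi\cdot c_3=\phi\cdot c_3'-\Delta\,\delta\mu$, with $c_3'$ orthogonal to it. The matching component of Eq. (9) is $\langle\Delta x\rangle=0$. Using this to eliminate $\delta\mu$ replaces each $\langle Lfg\rangle$ by the screened form

$$S_{fg}=\langle Lfg\rangle-\frac{\langle Lf\Delta\rangle\langle L\Delta g\rangle}{\langle L\Delta^2\rangle}.\tag{11}$$

The remaining coefficients $c'=(c_1,c_2,c_3')$ obey

$$(1+WS_{hh})c'=-WS_{h0},\qquad W={\rm diag}\big(\hat F,\ \hat V/2,\ \omega^2K^+/8\big),\tag{12}$$

and $\chi=S_{00}+S_{0h}c'$. The index $0$ stands for $\Delta\gamma$, and $K^+$ is the pseudoinverse of $K$.

Let $\langle\cdot\rangle_n$ denote the contribution of band $n$. Put $\Lambda_n=\langle\lambda\rangle_n$ and $\bar\gamma_n=\langle\lambda\gamma\rangle_n/\Lambda_n$. In terms of the screened single band responses $\chi_n=\langle\lambda(\gamma-\bar\gamma_n)^2\rangle_n$, we arrive at

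$$\chi=\sum_n\chi_n+\Delta\chi,\qquad \Delta\chi=\sum_{n<m}\frac{\Lambda_n\Lambda_m}{\sum_l\Lambda_l}(\bar\gamma_n-\bar\gamma_m)^2-S_{0h}(1+WS_{hh})^{-1}WS_{h0}.\tag{13}$$

Setting $W=0$ recovers Eqs. (19)-(21) of Ref. [1] and their $N$ band form [4]. The approximation behind Eq. (13) is the one used in Refs. [7-10]. The advantage of the present form is that every correction is built from the single function $L$, even without particle-hole symmetry. This leads to the following four statements, which are the main results of the paper.

**(1) Nodes.** Apply $\gamma$ as a static perturbation at fixed particle number. The first-order changes of the dispersion and the gap solve

$$\delta\xi=\gamma+F\Delta x-\delta\mu,\qquad \delta\Delta=-\tfrac12V\xi x,\qquad x=\frac{\xi\,\delta\Delta-\Delta\,\delta\xi}{E^3},\qquad\langle\Delta x\rangle=0 .\tag{14}$$

Then, in every channel,

$$\chi''(\omega)=\frac{\omega}{16}\sum_{{\rm nodes}\ j}\frac{\delta\xi_j^{\,2}+\delta\Delta_j^{\,2}}{J_j}+O(\omega^2).\tag{15}$$

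The linear term is absent if and only if no node moves to first order. The screened formula of Ref. [1] misses the contribution $\delta\Delta_j$.

**(2) Peaks.** Let $\omega_c>0$, and suppose that the only critical points of $E$ on the contour $2E=\omega_c$ are nondegenerate saddles $a_j$. This covers both the $2\Delta_{max}$ peak and the van Hove peak. Suppose also that no nontrivial combination of the functions $h$ vanishes on the entire contour. Then

$$\chi''(\omega)=C\ln\frac1{|\omega-\omega_c|}+O(1),\tag{16}$$

$$C=\min_{c}\sum_j\rho_j\,\big|\Delta\gamma+h\cdot c\big|^2_{a_j},\qquad \rho_j=\frac{1}{\pi\omega_c^2\,|\det\nabla\nabla E|_{a_j}^{1/2}} .\tag{17}$$

If $C=0$, then $\chi$ has a finite limit at $\omega_c$. At a given gap, $C$ is independent of $\hat V$ and $\hat F$. If some combinations of the $h$ do vanish on the contour, the result still holds unless one determinant, specified in the Appendix, is zero.

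**(3) Modes.** Let $n_V$ and $n_F$ be the numbers of negative (attractive) eigenvalues of $V$ and $F$. Let $\Delta_{min}$ be the minimum of $|\Delta|$ over all bands and momenta. The number $p$ of independent modes with $0<\omega<2\Delta_{min}$ obeys

$$p\le n_V+n_F-1 ,\tag{18}$$

and equality can occur for every $n_V\geq1$ and $n_F\ge0$. If the gap is constant on each band and every band crosses the Fermi level, $2\Delta_{min}$ is the continuum threshold. In general, the number of modes below the threshold $2\min E$ is at most $2n_V+n_F-1$.

**(4) Weights.** For this statement only, assume particle-hole symmetry. That is, each band has a measure-preserving involution under which $\xi$ is odd and $\gamma,\phi_i,\psi_i$ are even, as in the usual Fermi surface approximation.

At fixed $\xi,\Delta,\gamma$ and $F$, the weight $\int_0^\infty\chi''d\omega/\omega$ is then independent of $V$. For $F=0$,

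$$\frac2\pi\int_0^\infty\frac{\Delta\chi''(\omega)}{\omega}\,d\omega=\sum_{n<m}\frac{\Lambda_n\Lambda_m}{\sum_l\Lambda_l}(\bar\gamma_n-\bar\gamma_m)^2\bigg|_{\omega=0}.\tag{19}$$

If moreover $V$ has only one attractive channel with the symmetry of $\Delta$, the centroid of the $A_{1g}$ spectrum obeys

$$\bar\omega\equiv\frac{\int_0^\infty\chi''\,d\omega}{\int_0^\infty\chi''\,d\omega/\omega}\ \ge\ \bar\omega_1 .\tag{20}$$

Here $\bar\omega_1$ belongs to the rank one interaction with the same gap. For $F=0$ it is the centroid given by the formula of Ref. [1].

## III. Evaluation for model superconductors and discussion

We now take a tetragonal crystal with unit lattice constant, and a gap belonging to a one-dimensional representation. For a node on a mirror line, $J=v_Fv_\Delta$ with $v_F=|\nabla\xi|$ and $v_\Delta=|\nabla\Delta|$.

If the saddles at $\omega_c$ are all related by symmetry, an $A_{1g}$ vertex has the same value at each of them. Since $\Delta$ is a combination of the $\phi_i$, Eq. (17) gives $C=0$. In this case the cancellation found in Ref. [1] survives the vertex corrections.

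### A. Single layer case $t_\perp=0$

Consider a $d$-wave attraction together with an on-site repulsion $U\ge0$:

$$V_{\mathbf{kk}'}=-g\,\varphi_{\mathbf k}\varphi_{\mathbf k'}+U,\qquad \varphi=\tfrac12(\cos k_x-\cos k_y),\qquad F=0 .\tag{21}$$

The gap is $\Delta=\Delta_0\varphi$, with $g\langle\varphi^2/2E\rangle=1$ for any $U$. The Cauchy-Schwarz inequality gives $B\geq0$ with the single null vector $y_0$. Equation (6) then gives $A>0$, so the state is stable.

Take the $B_{1g}$ vertex $\gamma=\gamma_0\varphi$. By symmetry $\delta\mu=0$, so $\delta\xi$ vanishes at the nodes. However, $x$ is fully symmetric, and $U$ induces a constant $\delta\Delta$. Equation (14) gives

$$\delta\Delta=\frac{U\langle\xi\Delta\gamma/E^3\rangle}{2+U\langle\xi^2/E^3\rangle}=\gamma_0\,\frac{d\Delta_0}{d\mu}\,\frac{U\langle\varphi^2\Delta^2/E^3\rangle}{2+U\langle\xi^2/E^3\rangle}.\tag{22}$$

The second form uses the derivative of the gap equation at fixed $g$,

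$$\langle\varphi^2\xi/E^3\rangle=\Delta_0\,\frac{d\Delta_0}{d\mu}\,\langle\varphi^4/E^3\rangle .$$

For four nodes, Eq. (15) becomes

$$\chi''_{B_{1g}}(\omega)=\frac{(\delta\Delta)^2}{4v_Fv_\Delta}\,\omega+O(\omega^2).\tag{23}$$

*For any $U>0$, the $B_{1g}$ spectrum of this clean tetragonal superconductor rises linearly, except where $\Delta_0$ is stationary in $\mu$.*

The coefficient is not identically zero. Near the bottom of a nearest-neighbor band at fixed $\Delta_0$, the negative part of $\langle\varphi^2\xi/E^3\rangle$ comes from inside the Fermi surface and is $O(k_F^2)$. The positive part stays bounded away from zero.

A linear $B_{1g}$ term is usually attributed to impurities [12] or to orthorhombicity [1]. Here the light itself induces an $s$-wave admixture, which slides the nodes along the Fermi surface. That a $B_{1g}$ field couples to nodal quasiparticles in this way is known from the theory of nodal nematic order [13]. The effect is lost in particle-hole symmetric treatments of the Raman vertex corrections, because the numerator of Eq. (22) then vanishes.

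The linear term exceeds the bare cubic term $3\gamma_0^2\omega^3/(64\Delta_0^2v_Fv_\Delta)$ below

$$\omega^*=\frac{4}{\sqrt3}\,\Delta_0\left|\frac{\delta\Delta}{\gamma_0}\right| .$$

This window is narrow when the gap depends weakly on $\mu$, so the result does not conflict with an approximately cubic spectrum.

The same repulsion changes the peaks. The functions $h$ span $1,\xi,\Delta$ and $\xi\Delta$. On a contour $(\xi,\Delta)=\tfrac12\omega_c(\cos\theta,\sin\theta)$ these are independent as soon as $\theta$ varies, so result (2) applies.

- For $U=0$, only $\Delta$ and $\xi\Delta$ are available. They have the wrong symmetry to cancel $\Delta\gamma$, and the $B_{1g}$ logarithms keep their bare coefficients.
- For $U>0$, the constant function cancels $\Delta\gamma$ on any symmetry-related set of saddles. Both the pair-breaking and the van Hove divergence are removed.

For weak $U$ the cutoff is felt only very close to the peak. Final-state effects on this peak were studied earlier in Ref. [14].

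### B. Bi-layer

We take the dispersion used in Ref. [1] and its $A_{1g}$ vertex,

$$\xi_\pm=\xi\pm t_\perp(\cos k_x-\cos k_y)^2,\qquad \gamma_\pm=\tfrac12\nabla^2\xi_\pm .\tag{24}$$

On the diagonals $|k_x|=|k_y|=k$ the band splitting and its gradient vanish, but its curvature does not. There $\gamma_+-\gamma_-=4t_\perp\sin^2k$.

Let $V$ and $F$ be arbitrary interactions acting within each layer. Their mirror-even parts contain only $b_++b_-$ and $n_++n_-$, so $\phi_i$, $\psi_i$ and $\Delta$ are the same for both bands. Every function $h$ therefore takes equal values on the two bands along the diagonals. No induced field can cancel $\gamma_+-\gamma_-$ there.

For a $d_{x^2-y^2}$ gap the nodes lie on the diagonals. Inserting $\delta\xi_+^2+\delta\xi_-^2\ge\frac12(\gamma_+-\gamma_-)^2$ in Eq. (15) gives a slope which no intralayer interaction can screen:

$$\lim_{\omega\to0}\frac{\chi''_{A_{1g}}}{\omega}\ge\frac{2t_\perp^2\sin^4k_{node}}{v_Fv_\Delta}.\tag{25}$$

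The peaks of the two bands normally lie at different frequencies, and $C=0$ at each. Even if they coincide, $\Delta$ and $\xi\Delta$ together cancel two different vertices, provided $\xi$ differs at the two sets of saddles. The amplitude fluctuation then removes a divergence which the screened formula retains.

The situation is different when the gap is largest on the diagonals, as for $d_{xy}$ pairing. A diagonal saddle of the single layer is a critical point of both $E_+$ and $E_-$, at the same energy. It remains a saddle of both for a finite range of $t_\perp$. The four pairs of saddles give

$$C=4\Delta^2\frac{\rho_+\rho_-}{\rho_++\rho_-}(\gamma_+-\gamma_-)^2>0 .\tag{26}$$

*The $A_{1g}$ spectrum then diverges, with the same coefficient for all intralayer interactions which produce this gap and satisfy the hypothesis of result (2).*

An explicit case is Eq. (21) with $\varphi=\sin k_x\sin k_y$, $\xi=-2t(\cos k_x+\cos k_y)$ and $\Delta_0\ll t_\perp<t/2$. The saddles lie at $(\pm\pi/2,\pm\pi/2)$, where $|\det\nabla\nabla E|=8t^2-\Delta_0^2$. Hence

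$$\chi''_{A_{1g}}=\frac{8t_\perp^2}{\pi\sqrt{8t^2-\Delta_0^2}}\,\ln\frac1{|\omega-2\Delta_0|}+O(1).\tag{27}$$

The coincidence of the two peaks follows from the form of the hopping and persists under changes of filling. Thus the peak proposed in Ref. [3] can exist, and neither screening [1] nor vertex corrections [9] exclude it in general.

For a fully gapped bilayer, result (3) limits the sharp lines. With one attractive pairing channel and $F\ge0$, there is no mode below $2\Delta_{min}$, whether of phase, amplitude or mixed character. This extends the absence of a Leggett mode for interband-dominated pairing [7] to any number of bands and any particle-hole asymmetry. Each line found in that range requires one more attractive channel, which may be a particle-hole channel as in Ref. [15].

Amplitude modes below the continuum are known for energy-dependent gaps [16]. In that situation $\Delta_{min}<\min E$, and the interval between the two thresholds is covered by the weaker bound in result (3).

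Finally, result (4) shows that pairing corrections only redistribute the mixing term in frequency. Its net weight is the interband variance of the vertex, Eq. (19). By Eq. (20), additional repulsive pairing channels cannot lower the $A_{1g}$ centroid, however strong they are.

## IV. Conclusions

The multiband Raman formula has been extended to include all vertex corrections of the random phase approximation, and its analytic structure has been determined for general interactions. Table I summarizes the changes. The cubic $B_{1g}$ law and the finiteness of the $A_{1g}$ spectrum both fail in simple stable models. They are replaced by the criteria in Eqs. (15) and (17).

The results are exact only within this approximation, for static interactions and a time-reversal symmetric state. Impurities, inelastic scattering and $c$-axis dispersion will round the singularities. Interband vertices must be added in multiorbital materials where no symmetry removes them [5]. No comparison with data has been made. Equation (15) suggests one, since it relates the Raman slope to the motion of the nodes under a static perturbation with the same form factor.

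**Table I.** Raman response of clean tetragonal superconductors.

| Feature | Ref. [1] | Present work |
|---|---|---|
| $B_{1g}$ onset, $d_{x^2-y^2}$ gap | $\omega^3$ | linear unless $\delta\Delta=0$ at the nodes |
| $B_{1g}$ peaks | divergent | finite for $U>0$ in Eq. (21) |
| $A_{1g}$ peak, equivalent saddles | finite | finite |
| $A_{1g}$ peak, bilayer with diagonal gap maxima | divergence excluded | divergent, Eq. (26) |
| Modes below $2\Delta_{min}$ | not included | at most $n_V+n_F-1$ |
| Mixing term | computed for Y 1:2:3 | Eq. (13), with net weight Eq. (19) |

## Appendix: Proofs for $N$ bands

The four results of Sec. II are established here in the order stated.

### 1. Nodes

Near a node, $(\xi,\Delta)=E(\cos\theta,\sin\theta)$ are smooth coordinates, with $d^2k=E\,dE\,d\theta/J$. For smooth $q$ and small $\epsilon$ we therefore have

$$\langle q\,\delta(\epsilon-E)\rangle=\epsilon\,s_q(\epsilon),\qquad s_q(0)=\sum_j\frac{q_j}{2\pi J_j},$$

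where $s_q$ is smooth and even. The nodal part of $\langle Lq\rangle$ is

$$\int_0^{\epsilon_0}\frac{s_q(\epsilon)\,d\epsilon}{\epsilon^2-(\omega+i0)^2/4}=\frac{i\pi s_q(0)}{\omega}+{\rm const}+O(\omega).\tag{A1}$$

The rest of $\langle Lq\rangle$ is analytic in $\omega^2$ near zero. If $q$ vanishes to second order at the nodes, the limit of $\langle Lq\rangle$ is $\langle q/E^3\rangle$.

The functions $\Delta$, $\Delta\gamma$, $\Delta\psi$ and $\xi\phi$ vanish at the nodes. Thus all elements of $S$ converge as $\omega\to0$, except those between two phase functions, which are $O(1/\omega)$.

The phase rows of $W$ carry a factor $\omega^2$. Hence $1+WS_{hh}$ tends to a block triangular matrix whose phase block is the identity. Its other diagonal block is the matrix of the static problem (14).

That block is invertible. A null vector would give an $x$ with $\langle\Delta x\rangle=0$ and $Ax\propto\Delta$, so that $\langle xAx\rangle=0$. Stability forces $x=0$, and then $c_1=c_2=0$.

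It follows that $c_1$, $c_2$ and $\delta\mu$ equal their static values up to $O(\omega)$. The phase rows of Eq. (12) give $c_3'=O(\omega^2)$. On the contour $E=\omega/2$ around node $j$,

$$\Gamma=\frac\omega2\,(\delta\xi_j\sin\theta-\delta\Delta_j\cos\theta)+O(\omega^2).\tag{A2}$$

Equation (10) becomes

$$\chi''=\sum_j\frac{\omega}{16\pi J_j}\int_0^{2\pi}d\theta\,(\delta\xi_j\sin\theta-\delta\Delta_j\cos\theta)^2+O(\omega^2),$$

which is Eq. (15).

### 2. Peaks

Put $\nu=\omega-\omega_c$. By the Morse lemma, each saddle contributes to $\langle q\,\delta(\omega-2E)\rangle$ the van Hove term

$$\frac{q(a_j)}{4\pi^2|\det\nabla\nabla E|^{1/2}}\,\ln\frac1{|\nu|},$$

and the remainder is Hölder continuous near $\nu=0$. The Cauchy transform of a Hölder continuous function is again Hölder continuous (the Plemelj-Privalov theorem) [17]. Since $L=E^{-2}[(2E-\omega-i0)^{-1}+(2E+\omega)^{-1}]$, we have for some $\alpha>0$

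$$\langle Lq\rangle=\ell\sum_j\rho_jq(a_j)+{\rm const}+O(|\nu|^\alpha),\qquad \ell=i\ln\frac1{|\nu|}-\frac\pi2\,{\rm sgn}\,\nu .\tag{A3}$$

Add $h_0=\Delta\gamma$ to the list $h$ and define $G=(0\oplus M)+\langle Lhh^T\rangle$. By Eq. (9), $\chi$ is the Schur complement $G_{00}-G_{0h}G_{hh}^{-1}G_{h0}$. By Eq. (A3),

$$G=\ell R+G^{(0)}+O(|\nu|^\alpha),\qquad R=\sum_j\rho_j\,h(a_j)h(a_j)^T,\tag{A4}$$

with a constant matrix $G^{(0)}$.

Let $c_*$ be a real minimizer in Eq. (17). Replace the zeroth basis vector by $(1,c_*)$, which leaves the Schur complement unchanged. The normal equations of the least-squares problem then give $R_{00}=C$ and $R_{0h}=0$.

Let $Z$ be the space of coefficient vectors $z$ for which $h\cdot z$ vanishes at all saddles. In the decomposition $(0,Z^\perp,Z)$ we have $R={\rm diag}(C,D,0)$, with $D$ positive definite.

The restriction of $G^{(0)}$ to $Z$ is invertible. Indeed, a null vector $z\in Z$ would satisfy

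$$0={\rm Im}\,z^\dagger G^{(0)}z=\lim_{\omega\to\omega_c}\pi\big\langle E^{-2}|h\cdot z|^2\delta(\omega-2E)\big\rangle .\tag{A5}$$

Every regular arc of the contour contributes a nonnegative amount, so $h\cdot z$ vanishes on the entire contour. By hypothesis $z=0$.

More generally, let $Z_0\subset Z$ consist of the combinations which vanish on the contour. Equation (A5) shows that any null vector lies in $Z_0$. It therefore suffices that $\det G^{(0)}|_{Z_0}\neq0$, which is the condition referred to in Sec. II.

Eliminating the $Z$ block changes the other blocks by constants, up to $O(|\nu|^\alpha)$. Eliminating $Z^\perp$ next gives

$$\chi=C\ell+\chi_c-\beta^T(\ell D+Y)^{-1}\beta+O(|\nu|^\alpha),\tag{A6}$$

where $\chi_c$, $\beta$ and $Y$ are constant. Since $D>0$ and $|\ell|\to\infty$, the third term is $O(1/|\ell|)$. This proves result (2).

### 3. Modes

Let $(x_i,y_i)$, $i=1,\dots,p$, be independent real solutions of Eqs. (5) with $\gamma=0$ and $0<\omega_i<\Omega$. We first derive their usual orthogonality relation [18].

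Put $P_{ij}=\langle Ex_iy_j\rangle$. The symmetry of $B$ gives $\omega_iP_{ij}=\omega_jP_{ji}$, and that of $A$ gives $\omega_jP_{ij}=\omega_iP_{ji}$. So $P_{ij}=0$ for different frequencies. Within a degenerate set, $P_{ij}=\langle y_iBy_j\rangle/\omega_i$. This is positive definite, because $By=0$ implies $x=0$ and then $y=0$. We may therefore take $P_{ij}=\delta_{ij}$. In addition, $\langle Ex_iy_0\rangle=\langle\Delta x_i\rangle=0$.

Consider the quadratic form

$$Q=\langle xAx\rangle+\langle yBy\rangle-2\Omega\langle Exy\rangle$$

on the $(p+1)$-dimensional space $(x,y)=s_0(0,y_0)+\sum_is_i(x_i,y_i)$. There

$$Q=2\sum_{i=1}^p(\omega_i-\Omega)s_i^2\le0,\tag{A7}$$

with equality only for multiples of $(0,y_0)$. On the other hand, the last form of $A$ in Eq. (6) gives

$$Q=\langle\xi x\,B\,\xi x\rangle+2\big\langle E(\Delta^2x^2+y^2-\Omega xy)\big\rangle+\langle yVy\rangle+2\langle\Delta x\,F\,\Delta x\rangle .\tag{A8}$$

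The first term is nonnegative by stability. The second is nonnegative for $\Omega=2\Delta_{min}$.

Suppose that $p+1>n_V+n_F$. Then the space contains a nonzero element with $y$ orthogonal to all attractive eigenfunctions of $V$, and with $\Delta x$ orthogonal to all those of $F$. For this element Eq. (A8) gives $Q\ge0$. By Eq. (A7) it must be a multiple of $(0,y_0)$. But $\langle y_0Vy_0\rangle=-2\langle\Delta^2/E\rangle<0$, so $y_0$ cannot be orthogonal to all attractive eigenfunctions of $V$. This contradiction proves Eq. (18).

For $\Omega=2\min E$, rewrite the first two terms of Eq. (A8) as

$$2\big\langle E(E^2x^2+y^2-\Omega xy)\big\rangle+\langle\xi x\,V\,\xi x\rangle .$$

Imposing $n_V$ further conditions on $\xi x$ gives the bound $2n_V+n_F-1$.

To attain equality in Eq. (18), take $n_V+n_F$ copies of the half-filled nearest-neighbor band. Let $V$ and $F$ be momentum independent, with common eigenvectors in band space, chosen as follows.

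- The uniform vector has the most attractive pairing eigenvalue $v_0$, so all gaps are equal.
- Another $n_V-1$ vectors have pairing eigenvalues $v_0<v<0$.
- The remaining $n_F$ vectors have only a weak attraction $f<0$ in $F$.

This state is stable, and the amplitude decouples because $\langle\xi L\rangle_n=0$. For the last two groups, Eq. (9) gives the mode conditions

$$\omega^2\langle L\rangle_n=8\Big(\frac1{v_0}-\frac1v\Big)>0,\qquad \Delta^2\langle L\rangle_n=\frac1{|f|}.\tag{A9}$$

The function $\langle L\rangle_n$ increases to infinity as $\omega\to2\Delta$. Each condition thus has one root below $2\Delta$, and there are $n_V+n_F-1$ modes.

### 4. Weights

A source-free solution of Eqs. (5) with $\omega\ne0$ obeys

$$\omega^2|\langle Ex^*y\rangle|^2=\langle x^*Ax\rangle\langle y^*By\rangle>0,$$

so its frequency is real. Hence $\chi$ is analytic in the upper half plane, and it decays as $\omega^{-2}$. The Kramers-Kronig relation gives

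$$\frac2\pi\int_0^\infty\frac{\chi''}{\omega}\,d\omega=\chi(0),\qquad\int_0^\infty\chi''\,d\omega=\int_0^\infty\chi(i\Omega)\,d\Omega ,\tag{A10}$$

where any poles are included in $\chi''$.

With particle-hole symmetry, $x$ and $y$ are even under the involution, so $V\xi x=0$. The static problem (14), which determines $\chi(0)$ by part 1, then does not contain $V$. For $F=0$ it gives $\chi(0)=S_{00}(0)$. Each $\chi_n$ is itself the response of a single band with rank one pairing, and also obeys Eq. (A10). Subtraction yields Eq. (19).

At $\omega=i\Omega$, after the substitution $y\to iy$, Eqs. (5) are the saddle point conditions of

$$\chi(i\Omega)=\max_x\min_y\Big[-2\langle\Delta\gamma x\rangle-\tfrac12\langle xAx\rangle+\tfrac12\langle yBy\rangle-\Omega\langle Exy\rangle\Big].\tag{A11}$$

Here $\langle\Delta x\rangle=0$, and in the $A_{1g}$ channel both $x$ and $y$ have the symmetry of $\Delta$. On even functions $A$ does not depend on $V$. Therefore $\chi(i\Omega)$ increases with $V$, regarded as a quadratic form.

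The rank one interaction with the same gap is $V_1=-|\Delta\rangle\langle\Delta|/\langle\Delta^2/2E\rangle$. Write $y=sy_0+y_\perp$ with $\langle\Delta y_\perp\rangle=0$. Since $Vy_0=V_1y_0=-2\Delta$,

$$\langle y(V-V_1)y\rangle=\langle y_\perp Vy_\perp\rangle,\qquad\langle y_0Vy_\perp\rangle=0 .\tag{A12}$$

If $\langle y_\perp Vy_\perp\rangle$ were negative, $V$ would be negative definite on the span of $y_0$ and $y_\perp$. It would then have two attractive channels with the symmetry of $\Delta$, contrary to the assumption.

Hence $V\ge V_1$ in this sector, and $\chi(i\Omega)$ is at least its value for $V_1$. The static values are equal, so Eq. (A10) gives Eq. (20).
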